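\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\Reg}{\mathscr{R}_n}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Dev}{Dev}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large Existence of strong minimizers for the constrained\\[1mm] Griffith fracture model in any dimension}\\[5mm]
Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.8\textwidth}
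We study the static Griffith model with volume forces when the displacement obeys a pointwise convex constraint, for instance an $L^\infty$ bound. For isotropic and nearly isotropic materials we prove, in every dimension, that there is a minimizer with closed crack and $C^{1,\alpha}$ displacement. For arbitrary elastic moduli this statement holds if and only if the dimension is two, although a minimizer with closed crack still exists in dimension three. The main observation is that the divergence of a solution of the obstacle problem for the Lam\'e system solves a scalar uniformly elliptic equation.
\end{minipage}
\end{center}

\section{Introduction}

In the variational theory of brittle fracture \cite{FM}, equilibria of a linearly elastic body occupying a bounded Lipschitz open set $\Omega\subset\R^n$, $n\ge2$, are found by minimizing the Griffith energy
\begin{equation}\label{e:E}
E[u,\Gamma]:=\int_{\Omega\setminus\Gamma}\Big(\frac12\C e(u)\cdot e(u)+g(x,u)\Big)dx+\gamma\Hn(\Gamma\cap\Omega).
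\end{equation}
The unknowns are a closed crack $\Gamma$ and a displacement $u$ with strain $e(u)=(\nabla u+\nabla u^T)/2$. The constant $\gamma>0$ is the toughness and $g$ is the potential of the volume forces. By a \emph{tensor} we always mean a symmetric linear map $\C$ of $\R^{n\times n}$ such that, for some $c_0>0$,
\begin{equation}\label{e:C}
\C(z-z^T)=0,\qquad \C z\cdot z\ge c_0|z+z^T|^2\qquad\text{for all }z\in\R^{n\times n}.
\end{equation}
Under a nonzero dead load $g(x,z)=-f(x)\cdot z$, such as gravity, the energy is unbounded from below, because a piece of the body can be cut out and moved arbitrarily far. One is therefore led to confine the displacement.

For the scalar analogue of \eqref{e:E}, the Mumford--Shah functional, De Giorgi, Carriero and Leaci \cite{DCL} obtained minimizers by showing that the jump set of a weak minimizer is essentially closed. Conti, Focardi and Iurlano \cite{CFI1} announced the corresponding result for \eqref{e:E} with $n=2$, in the class of $C^1$ displacements with $|u|\le M$. In their detailed paper \cite{CFI2} the bound on $u$ is replaced by a coercive quadratic fidelity term. That unconstrained theorem was extended to all dimensions by Chambolle, Conti and Iurlano \cite{CCI}, to the Dirichlet problem by Chambolle and Crismale \cite{CC}, and to quasiminimizers by Friedrich, Labourie and Stinson \cite{FLS1}. Finer properties of the crack are studied in \cite{FLS2,Lab}.

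None of these later results covers the constraint. For the Mumford--Shah functional an $L^\infty$ bound is harmless, since truncation lowers the gradient energy. Projection onto a ball need not lower the elastic energy, so here the bound can be active in the interior of the body. Away from the crack, $u$ then solves an obstacle problem for a non-diagonal system, to which linear elliptic theory does not apply. Regularity is classical for diagonal systems of variational inequalities \cite{HW} and at the Sobolev level \cite{Fre,KN}. For the Lam\'e system it is known when the constraint acts on the boundary \cite{And,RS}.

We consider here general convex constraints. Let $\calK\subset\R^n\times\R^n$ be a compact convex set whose projection onto the first factor contains a neighbourhood of $\overline\Omega$. We call $u$ \emph{admissible} if $(x,u(x))\in\calK$ almost everywhere. Examples are the bound $|u|\le M$ of \cite{CFI1}, and the condition that $x+u(x)$ stay in a given convex container. We assume throughout that $g$ is a Borel function, bounded on $\calK$ and lower semicontinuous in its second variable. We set
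\begin{align*}
\calA^*&:=\{(u,\Gamma):\ \Gamma\subset\overline\Omega\text{ closed},\ u\in H^1_\loc(\Omega\setminus\Gamma,\R^n)\text{ admissible}\},\\
\calA&:=\{(u,\Gamma)\in\calA^*:\ u\in C^1(\Omega\setminus\Gamma,\R^n)\}.
\end{align*}
Our main result reads as follows.

\begin{theorem}\label{t:main}
For each $n\ge2$ there is an open set of tensors $\Reg$, which contains all isotropic tensors and, if $n=2$, all tensors, such that the following holds for all $\Omega$, $\calK$, $g$, $\gamma$ as above.
\begin{enumerate}
\item If $\C\in\Reg$, or if $n=3$ and $\C$ is arbitrary, then \eqref{e:E} has a minimizer $(u,\Gamma)$ in $\calA^*$, and $u\in C^{0,\beta}_\loc(\Omega\setminus\Gamma,\R^n)$ for some $\beta>1/2$.
\item If $\C\in\Reg$ and $|g(x,z)-g(x,z')|\le C|z-z'|^\theta$ on $\calK$ for some $\theta\in(0,1]$, then $u\in C^{1,\alpha}_\loc(\Omega\setminus\Gamma,\R^n)$ for some $\alpha>0$. In particular \eqref{e:E} has a minimizer in $\calA$.
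\end{enumerate}
\end{theorem}

No regularity of $\partial\calK$ and no restriction on the Lam\'e constants are needed. As in \cite{CFI2,CCI}, only the part of $\Gamma$ inside $\Omega$ is counted. In the statement of \cite{CFI1} the function $g$ is merely continuous, but it does not depend on $x$. In that case a constant displacement is a minimizer in any dimension, so it is the dependence on $x$ that requires a proof.

Without the constraint, existence holds for all tensors in all dimensions \cite{CCI}, and one would expect the same here. This is false.

\begin{theorem}\label{t:counter}
In each of the following cases there are a bounded convex $\Omega$, a tensor $\C$ and $\gamma>0$ with the stated property.
\begin{enumerate}
\item Let $n\ge3$. For some $\calK$ and some smooth dead load, \eqref{e:E} has no minimizer in $\calA$.
\item Let $n\ge17$ and let the constraint be $|u|\le1$. For some bounded dead load, \eqref{e:E} has no minimizer in $\calA$.
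\item Let $n\ge19$ and let the constraint be $\max_i|u_i|\le1$. For some $g$ with values in $\{0,1\}$, \eqref{e:E} has no minimizer even in $\calA^*$.
\end{enumerate}
\end{theorem}

Thus the conclusion of Theorem~\ref{t:main}(ii) holds for all tensors if and only if $n=2$. By part (ii) of Theorem~\ref{t:counter}, it cannot be extended to all tensors and all dimensions even for the constraint of \cite{CFI1}. We do not claim that the numbers $17$ and $19$ are optimal. For tensors outside $\Reg$ we leave open the existence in $\calA$ under the particular constraint $|u|\le M$ when $3\le n\le16$, and the existence in $\calA^*$ when $4\le n\le18$.

\section{Outline of the proof}

We follow the scheme of \cite{DCL,CFI1}. Recall that $SBD^2(\Omega)$ consists of the fields $u\in L^1(\Omega,\R^n)$ whose symmetrized distributional gradient is a finite measure, the sum of $e(u)\,dx$ with $e(u)\in L^2$ and of the jump part $[u]\odot\nu_u\,d\Hn$ on a set $J_u$ with $\Hn(J_u)<\infty$. We write
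\[
Q(u,A):=\frac12\int_A\C e(u)\cdot e(u)\,dx,\qquad F(u,A):=Q(u,A)+\gamma\Hn(J_u\cap A),
\]
and define the weak energy by
\[
E^*[u]:=F(u,\Omega)+\int_\Omega g(x,u)\,dx .
\]
An admissible $u\in SBD^2(\Omega)$ is a \emph{local minimizer} if $E^*[u]\le E^*[v]$ for all admissible $v\in SBD^2(\Omega)$ with $\{u\ne v\}\Subset\Omega$. The next result concerns local minimizers, so it applies in the interior under any boundary condition.

\begin{theorem}[Density lower bound]\label{t:dlb}
Let $\C\in\Reg$ or $n=3$. There are $\vartheta_0,R_0>0$, depending only on $n$, $\C$, $\gamma$ and $\sup_\calK|g|$, such that every local minimizer $u$ satisfies
\begin{equation}\label{e:dlb}
F(u,B_r(x_0))\ge\vartheta_0r^{n-1}
\end{equation}
whenever $x_0\in\overline{J_u}$, $r<R_0$ and $B_r(x_0)\Subset\Omega$. Consequently $\Hn(\Omega\cap\overline{J_u}\setminus J_u)=0$.
\end{theorem}

The proof is by blow-up. At each scale one subtracts a rigid motion from $u$, and this distorts the constraint in an uncontrolled way. We therefore need elliptic estimates that do not depend on $\calK$. They all come from one differential inequality. Set
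\[
Lw:=\Div\C e(w),\qquad \Psi(w,B):=\min_{A\in\R^{n\times n}}\int_B|\nabla w-A|^2dx .
\]
We say that $\C$ has \emph{decay exponent} $\kappa$ if there is $C$ such that every $w\in H^1(B_r,\R^n)\cap H^2_\loc(B_r,\R^n)$ with
\begin{equation}\label{e:ineq}
Lw\cdot\Delta w\le0\quad\text{a.e.}
\end{equation}
satisfies
\begin{equation}\label{e:excess}
\Psi(w,B_\rho)\le C(\rho/r)^\kappa\,\Psi(w,B_r)\qquad\text{for }0<\rho\le r .
\end{equation}
We define $\Reg$ as the set of tensors having a decay exponent $\kappa>n$. A \emph{constrained minimizer} in a ball $B$ is an admissible $w\in H^1(B,\R^n)$ which minimizes $Q(\cdot,B)$ among the admissible fields with the same trace.

\begin{proposition}[Decay for the obstacle problem]\label{p:decay}\
\begin{enumerate}
\item For any closed convex $\calK$, constrained minimizers belong to $H^2_\loc$ and satisfy \eqref{e:ineq}.
\item Every tensor has a decay exponent $\kappa>2$.
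\item The set $\Reg$ is open and contains all isotropic tensors.
\end{enumerate}
\end{proposition}

Compactness is provided by the following Korn inequality of Cagnetti, Chambolle and Scardia \cite[Theorem 4.1]{CCS}, combined with the isoperimetric inequality.

\begin{proposition}[\cite{CCS}]\label{p:ccs}
There is $c=c(n)$ such that for each $u\in SBD^2(B_1)$ there are a set of finite perimeter $\omega\subset B_1$ and $v\in H^1(B_1,\R^n)$ with $v=u$ a.e.\ on $B_1\setminus\omega$ and
\[
\Hn(\partial^*\omega)+|\omega|^{\frac{n-1}n}\le c\,\Hn(J_u),\qquad \int_{B_1}|e(v)|^2dx\le c\int_{B_1}|e(u)|^2dx .
\]
\end{proposition}

The field $v$ need not be admissible. We replace it by an average of $u$ outside $\omega$, with weights adjusted to reproduce affine functions, as in the moving least squares method \cite{LS}. Such an average respects every convex constraint on the graph.

Proposition~\ref{p:decay} is proved in Section~\ref{s:obst}, and Theorems~\ref{t:dlb} and~\ref{t:main} in Section~\ref{s:dlb}. In Section~\ref{s:counter} we construct homogeneous singular solutions of the obstacle problem, in the tradition of \cite{SY,MS}, and we let their singularities accumulate on a set of positive volume. Below, $\langle v,w\rangle:=\int\C e(v)\cdot e(w)\,dx$, and $c,C$ are positive constants that may change from line to line.

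\section{The constrained elastic problem}\label{s:obst}

\begin{proof}[Proof of Proposition~\ref{p:decay}]
(i) We test with second differences, as in \cite{Fre}. Let $w$ be a constrained minimizer in $B$ and let $\eta\in C_c^\infty(B,[0,1])$. Let $D^h$ be the difference quotient in the direction $e_i$, with $h$ small, and put $v:=D^hw$. The field
\[
w+\tfrac12h^2\eta^2D^{-h}v=(1-\eta^2)w+\tfrac12\eta^2\big(w(\cdot+he_i)+w(\cdot-he_i)\big)
\]
is admissible, because each point of its graph is a convex combination of three points of the graph of $w$. Hence
\begin{equation}\label{e:second}
\langle w,\eta^2D^{-h}D^hw\rangle\ge0 .
\end{equation}
Write $\eta^2D^{-h}v=D^{-h}(\eta^2v)-R_h$, where $R_h(\cdot+he_i)=(2\eta+hD^h\eta)(D^h\eta)\,v$. Then $\|R_h\|_{H^1}\le C(\|\eta v\|_{H^1}+\|w\|_{H^1})$. By Korn's inequality and \eqref{e:second},
\[
c\|\eta v\|_{H^1}^2-C\|w\|_{H^1}^2\le\langle v,\eta^2v\rangle\le-\langle w,R_h\rangle\le C\|w\|_{H^1}\big(\|\eta v\|_{H^1}+\|w\|_{H^1}\big).
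\]
Thus $w\in H^2_\loc$. Integrating by parts in \eqref{e:second} and letting $h\to0$ gives $\int\eta^2Lw\cdot\partial_{ii}w\,dx\le0$. Summing over $i$ we obtain \eqref{e:ineq}.

\smallskip
(ii) Inequality \eqref{e:ineq} is invariant under scaling and under the addition of affine maps, so we take $r=1$. Set $\phi(\rho):=\int_{B_\rho}|\nabla^2w|^2dx$. By \eqref{e:C} and Plancherel's theorem,
\begin{equation}\label{e:planch}
\int Lv\cdot\Delta v\,dx\ge c\int|\nabla^2v|^2dx\qquad\text{for compactly supported }v\in H^2 .
\end{equation}
Apply this to $v=\eta(w-a)$, where $a$ is affine and $\eta$ is a cut-off between $B_s$ and $B_t$, $s<t<1$. Using \eqref{e:ineq} on $B_s$ we get
\begin{equation}\label{e:hole}
\phi(s)\le C\int_{B_t\setminus B_s}\Big(|\nabla^2w|^2+\frac{|\nabla(w-a)|^2}{(t-s)^2}+\frac{|w-a|^2}{(t-s)^4}\Big)dx .
\end{equation}
We fill the hole \cite{Wid}, that is, we add $C\phi(s)$ to both sides. The absorption lemma \cite[Lemma 6.1]{Giu} and Poincar\'e's inequality then give
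\begin{equation}\label{e:cacc}
\phi(s)\le C(1-s)^{-4}\,\Psi(w,B_1)\qquad\text{for }s<1 .
\end{equation}
On the other hand, \eqref{e:hole} with $t=2s$ and Poincar\'e's inequality on the annulus yield $\phi(s)\le C(\phi(2s)-\phi(s))$. Hence $\phi(\rho)\le C\rho^{2\delta}\phi(1/2)$ for $\rho\le1/2$ and some $\delta>0$. Since $\Psi(w,B_\rho)\le C\rho^2\phi(\rho)$, estimate \eqref{e:excess} holds with $\kappa=2+2\delta$.

\smallskip
(iii) Let $\C z=\mu(z+z^T)+\lambda(\operatorname{tr}z)\,\mathrm{Id}$. By \eqref{e:C}, $\mu>0$ and $\lambda+2\mu>0$. Put
\[
p:=\Div w\in H^1_\loc,\qquad V:=\nabla p-\Delta w\in L^2_\loc .
\]
Then $\Div V=0$ in distributions, and $Lw=(\lambda+2\mu)\nabla p-\mu V$. Therefore \eqref{e:ineq} reads
\begin{equation}\label{e:key}
(\lambda+2\mu)|\nabla p|^2+\mu|V|^2\le(\lambda+3\mu)\,V\cdot\nabla p .
\end{equation}
In particular $|V|$ and $|\nabla p|$ are comparable, and the angle between these vectors stays away from $\pi/2$. Define
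\[
\mathsf a:=\frac{V\otimes V}{V\cdot\nabla p}+\mathrm{Id}-\frac{\nabla p\otimes\nabla p}{|\nabla p|^2}
\]
where $\nabla p\ne0$, and $\mathsf a:=\mathrm{Id}$ elsewhere. This matrix is bounded and uniformly elliptic, with constants depending only on $\lambda$ and $\mu$, and $\mathsf a\nabla p=V$. So $p$ is a weak solution of the scalar equation
\[
\Div(\mathsf a\nabla p)=0 .
\]
By De Giorgi's theorem and Caccioppoli's inequality there is $\delta\in(0,1)$ such that
\[
\int_{B_t}|\Delta w|^2dx\le C\int_{B_t}|\nabla p|^2dx\le Ct^{n-2+2\delta}\phi(1/2)\qquad\text{for }t\le1/2 .
\]
Comparing $w$ with its harmonic replacement in $B_t$, we find
\[
\phi(\rho)\le C(\rho/t)^n\phi(t)+Ct^{n-2+2\delta}\phi(1/2)\qquad\text{for }\rho\le t\le1/2 .
\]
The iteration lemma \cite[Lemma 5.13]{GM} gives $\phi(\rho)\le C\rho^{n-2+2\delta}\phi(1/2)$. With \eqref{e:cacc}, this proves \eqref{e:excess} for $\kappa=n+2\delta$.

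It remains to prove openness. Let $\C$ satisfy \eqref{e:excess} with constant $C$ and exponent $\kappa>n$. Fix $\kappa'\in(n,\kappa)$ and $\tau\in(0,1/2)$ with $C\tau^\kappa<\tau^{\kappa'}$. It suffices to show that, for tensors close to $\C$, \eqref{e:ineq} implies $\Psi(w,B_\tau)\le\tau^{\kappa'}\Psi(w,B_1)$, since this estimate can be iterated.

Otherwise there are $\C_j\to\C$, with operators $L_j$, and $w_j$ with $L_jw_j\cdot\Delta w_j\le0$, $\Psi(w_j,B_1)=1$ and $\Psi(w_j,B_\tau)>\tau^{\kappa'}$. Subtract affine maps. By \eqref{e:cacc}, a subsequence converges to some $w$ weakly in $H^1(B_1)$ and in $H^2_\loc$, hence strongly in $H^1_\loc$. For $\eta\in C_c^\infty(B_1)$, the integrals $\int\eta^2L_jw_j\cdot\Delta w_j$ and $\int L(\eta w_j)\cdot\Delta(\eta w_j)$ differ by terms which either contain at most one second derivative of $w_j$ or carry a factor $\C_j-\C$. These terms pass to the limit. The second integral is weakly lower semicontinuous by \eqref{e:planch}. Thus $w$ satisfies \eqref{e:ineq}, and $\tau^{\kappa'}\le\Psi(w,B_\tau)\le C\tau^\kappa$, a contradiction.
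\end{proof}

If $\C\in\Reg$ or $n=3$, then $\C$ has a decay exponent $\kappa>n-1$. We fix $s$ with $n-1<s<\min\{\kappa,n\}$, and claim that constrained minimizers in $B_r$ satisfy
\begin{equation}\label{e:energy}
Q(w,B_\rho)\le C_1(\rho/r)^s\,Q(w,B_r)\qquad\text{for }0<\rho\le r,
\end{equation}
with $C_1$ independent of $\calK$. Indeed, let $r=1$ and let $A_\rho$ be the mean of $\nabla w$ on $B_\rho$. Summing \eqref{e:excess} over dyadic radii gives $|A_\rho-A_1|^2\le C\rho^{s-n}\Psi(w,B_1)$. Hence $\int_{B_\rho}|\nabla w-A_1|^2\le C\rho^s\Psi(w,B_1)$. Finally, $\Psi(w,B_1)+|A_1+A_1^T|^2\le CQ(w,B_1)$ by Korn's inequality.

\section{Density lower bound and existence}\label{s:dlb}

In this section $\C\in\Reg$ or $n=3$. We first treat regions without cracks.

\begin{lemma}\label{l:smooth}
Let $u$ be a local minimizer and let $\Omega'\subset\Omega$ be open with $\Hn(J_u\cap\Omega')=0$. Then $u\in C^{0,\beta}_\loc(\Omega')$ for some $\beta>1/2$; in particular $J_u\cap\Omega'=\emptyset$. Under the assumptions of Theorem~\ref{t:main}(ii), $u\in C^{1,\alpha}_\loc(\Omega')$ for some $\alpha>0$.
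\end{lemma}

\begin{proof}
By Korn's inequality $u\in H^1_\loc(\Omega')$. Let $B_r\Subset\Omega'$, and let $w$ be the constrained minimizer in $B_r$ with the trace of $u$. Put $\theta=0$ if $g$ is merely bounded. The variational inequality for $w$ and the minimality of $u$ give
\[
Q(u-w,B_r)\le Q(u,B_r)-Q(w,B_r)\le C\int_{B_r}|u-w|^\theta dx .
\]
The inequalities of Korn, H\"older and Poincar\'e then yield
\[
\int_{B_r}|\nabla(u-w)|^2dx\le Cr^{n+2\theta/(2-\theta)} .
\]
With \eqref{e:energy} we obtain $Q(u,B_\rho)\le C(\rho/r)^sQ(u,B_r)+Cr^n$. By iteration and Korn's inequality, $\Psi(u,B_\rho)\le C\rho^{s'}$ locally uniformly, for any $s'\in(n-1,s)$. The theorems of Campanato and Morrey give $u\in C^{0,\beta}_\loc$ with $\beta=1-(n-s')/2$.

If $\kappa>n$ and $\theta>0$, we use \eqref{e:excess} instead:
\[
\Psi(u,B_\rho)\le C(\rho/r)^\kappa\Psi(u,B_r)+Cr^{n+2\theta/(2-\theta)} .
\]
Hence $\Psi(u,B_\rho)\le C\rho^{n+2\alpha}$ for some $\alpha>0$, and $\nabla u\in C^{0,\alpha}_\loc$.
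\end{proof}

For an admissible $u\in SBD^2(B)$, let $\Dev(u,B)$ be the supremum of $F(u,B)-F(v,B)$ over the admissible $v\in SBD^2(B)$ with $\{v\ne u\}\Subset B$.

\begin{lemma}[Decay]\label{l:decay}
Let $C_2:=2^sC_1+1$. For each $\tau\in(0,1/2)$ there is $\eps>0$, independent of $\calK$, such that for every admissible $u\in SBD^2(B_r)$ the conditions
\[
F(u,B_r)\le\eps r^{n-1},\qquad \Dev(u,B_r)\le\eps F(u,B_r)
\]
imply $F(u,B_{\tau r})\le C_2\tau^sF(u,B_r)$.
\end{lemma}

\begin{proof}
Suppose not. After rescaling both variables we find compact convex sets $\calK_h$, numbers $\gamma_h\to\infty$ and $\calK_h$-admissible fields $u_h\in SBD^2(B_1)$ such that
\begin{equation}\label{e:contra}
F_h(u_h,B_1)=1,\qquad \Dev_h(u_h,B_1)\to0,\qquad F_h(u_h,B_\tau)>C_2\tau^s .
\end{equation}
Here $F_h$ and $\Dev_h$ refer to $\gamma_h$ and $\calK_h$. Let $\omega_h$, $v_h$ be given by Proposition~\ref{p:ccs}. Then
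\[
\gamma_h\Hn(\partial^*\omega_h)\le c,\qquad \gamma_h|\omega_h|\to0 .
\]
We subtract the same rigid motion from $u_h$ and $v_h$ and change $\calK_h$ accordingly; it remains compact and convex. We may then assume that $v_h\to v$ weakly in $H^1(B_1)$ and strongly in $L^2$. Since $e(u_h)\chi_{B_1\setminus\omega_h}=e(v_h)\chi_{B_1\setminus\omega_h}\rightharpoonup e(v)$,
\begin{equation}\label{e:lsc}
Q(v,A)\le\liminf_h F_h(u_h,A)\qquad\text{for all Borel sets }A\subset B_1 .
\end{equation}

\emph{Step 1: there are $\calK_h$-admissible $z_h\to v$ in $H^1(B_{3/4})$.}
Let $\varphi_\delta$ be a radial mollifier supported in $B_\delta$, $\delta<1/4$, and let $P(y):=(1,y)\in\R^{n+1}$. For $x\in\overline{B}_{3/4}$ set
\[
M_h(x):=\int_{B_1\setminus\omega_h}\varphi_\delta(y-x)\,P(y-x)\otimes P(y-x)\,dy .
\]
As $h\to\infty$, $M_h$ converges in $C^1$ to a constant positive definite matrix $M$ with $MP(0)=P(0)$. So for large $h$ the kernel
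\[
k_h(x,y):=\varphi_\delta(y-x)\,P(y-x)\cdot M_h(x)^{-1}P(0)
\]
is nonnegative. By construction $\int_{B_1\setminus\omega_h}k_h(x,y)P(y-x)\,dy=P(0)$. This means that $k_h(x,\cdot)$ is a probability density on $B_1\setminus\omega_h$ with barycentre $x$. By convexity of $\calK_h$, the field
\[
x\mapsto\int_{B_1\setminus\omega_h}k_h(x,y)u_h(y)\,dy
\]
is admissible. Since $u_h=v_h$ outside $\omega_h$, it converges in $C^1(\overline B_{3/4})$ to $\varphi_\delta*v$. A diagonal choice $\delta=\delta_h\to0$ gives $z_h$.

\emph{Step 2: comparison.}
Along a subsequence, the measures $m_h:=F_h(u_h,\cdot)+\gamma_h\Hn(\partial^*\omega_h\cap\cdot)$ converge weakly$^*$ to a finite measure $m$. Represent $\omega_h$ by its points of density one. Since $\gamma_h|\omega_h|\to0$, we can choose $\rho\in(1/2,3/4)$ and a further subsequence such that
\[
m(\partial B_\rho)=0,\qquad \gamma_h\Hn(\omega_h\cap\partial B_\rho)\to0 .
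\]
Let $w_h$ be the constrained minimizer in $B_\rho$ with the trace of $z_h$, extended by $z_h$ to $B_{3/4}$. For $\rho'\in(\rho,3/4)$ take $\eta\in C_c^\infty(B_{\rho'},[0,1])$ with $\eta=1$ on $B_\rho$, and define
\[
\hat u_h:=\begin{cases}u_h&\text{on }\omega_h\setminus B_\rho,\\ \eta w_h+(1-\eta)u_h&\text{elsewhere.}\end{cases}
\]
This field is admissible and equals $u_h$ outside the support of $\eta$. It belongs to $SBD^2(B_1)$, since it is obtained by gluing two bounded $SBD^2$ fields along a set of finite perimeter.

Let $N:=B_{\rho'}\setminus B_\rho$. Up to a null set, the jump set of $\hat u_h$ in $B_{\rho'}$ is contained in the union of $(J_{u_h}\cup\partial^*\omega_h)\cap N$ and $\omega_h\cap\partial B_\rho$. On $N\setminus\omega_h$ we have
\[
e(\hat u_h)=\eta e(z_h)+(1-\eta)e(u_h)+\nabla\eta\odot(z_h-v_h),
\]
and $z_h-v_h\to0$ in $L^2$. Hence \eqref{e:contra} gives
\[
F_h(u_h,B_\rho)\le F_h(\hat u_h,B_{\rho'})+o(1)\le Q(w_h,B_\rho)+Cm_h(N)+CQ(z_h,N)+o(1).
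\]
Letting first $h\to\infty$ and then $\rho'\to\rho$, we obtain
\begin{equation}\label{e:comp}
\limsup_h\big(F_h(u_h,B_\rho)-Q(w_h,B_\rho)\big)\le0 .
\end{equation}

\emph{Step 3: conclusion.}
We have $Q(w_h,B_\rho)\le Q(z_h,B_\rho)\to Q(v,B_\rho)$. Together with \eqref{e:lsc} and \eqref{e:comp}, this shows that both $Q(w_h,B_\rho)$ and $F_h(u_h,B_\rho)$ converge to $Q(v,B_\rho)\le1$. By the variational inequality,
\[
Q(z_h-w_h,B_\rho)\le Q(z_h,B_\rho)-Q(w_h,B_\rho)\to0,
\]
so $e(w_h)\to e(v)$ in $L^2(B_\rho)$. Using \eqref{e:lsc} on $B_\rho\setminus B_\tau$ and then \eqref{e:energy}, we find
\[
\limsup_hF_h(u_h,B_\tau)\le Q(v,B_\tau)=\lim_hQ(w_h,B_\tau)\le C_1(2\tau)^s .
\]
This contradicts \eqref{e:contra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dlb}]
Fix $s'\in(n-1,s)$ and $\tau\in(0,1/2)$ with $C_2\tau^s\le\tau^{s'}$, and let $\eps$ be given by Lemma~\ref{l:decay}. A local minimizer satisfies $\Dev(u,B_r)\le c_gr^n$, where $c_g:=2|B_1|\sup_\calK|g|$. So $F(u,B_r)\le\eps r^{n-1}$ implies
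\[
F(u,B_{\tau r})\le\max\{\tau^{s'}F(u,B_r),\ c_gr^n/\eps\}.
\]
Choose $R_0$ with $c_gR_0\le\eps^2\tau^n$. If $r<R_0$ and $F(u,B_r)\le\eps r^{n-1}$, induction gives
\[
F(u,B_{\tau^kr})\le\eps\tau^{ks'}r^{n-1}\qquad\text{for all }k .
\]
Let $\vartheta_0:=2^{1-n}\eps$ and suppose that \eqref{e:dlb} fails. The above then applies to $B_{r/2}(x)$ for each $x\in B_{r/2}(x_0)$. Thus $J_u$ has $(n-1)$-dimensional density zero at every point of $B_{r/2}(x_0)$. Since $J_u$ is rectifiable, $\Hn(J_u\cap B_{r/2}(x_0))=0$, and Lemma~\ref{l:smooth} gives $x_0\notin\overline{J_u}$. This proves \eqref{e:dlb}.

The last assertion follows because $r^{1-n}F(u,B_r(x))\to0$ for $\Hn$-a.e.\ $x\in\Omega\setminus J_u$, see \cite[Section 2.9]{AFP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
There is an admissible Lipschitz field: interpolate admissible values linearly on a fine triangulation of a neighbourhood of $\overline\Omega$. We use the compactness theorem of \cite{BCD}. It states that a sequence in $SBD^2(\Omega)$ which is bounded in $L^\infty$ and has bounded $F$ has a subsequence converging in $L^1$ to an element of $SBD^2(\Omega)$, and that $F$ is lower semicontinuous along it. By Fatou's lemma, $E^*$ therefore has an admissible minimizer $u$. By Theorem~\ref{t:dlb} and Lemma~\ref{l:smooth}, $(u,\overline{J_u})$ belongs to $\calA^*$, has the stated regularity, and $E[u,\overline{J_u}]=E^*[u]$.

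It remains to note that every $(v,\Gamma)\in\calA^*$ with finite energy satisfies
\begin{equation}\label{e:strongweak}
v\in SBD^2(\Omega),\qquad \Hn(J_v\setminus\Gamma)=0,
\end{equation}
so that $E[v,\Gamma]\ge E^*[v]\ge E^*[u]$. As in \cite[Proposition 4.4]{AFP}, cover $\Gamma\cap\Omega$ by locally finite families of balls with radii tending to zero and bounded total perimeter. Replace $v$ by zero on these balls and apply the compactness theorem.
\end{proof}

\section{Counterexamples}\label{s:counter}

\subsection{A criterion for nonexistence}

\begin{lemma}\label{l:calib}
Let $\bar u\in H^2(\Omega,\R^n)$ be Lipschitz and admissible in a neighbourhood of $\overline\Omega$, and let $f\in L^\infty(\Omega,\R^n)$. Assume that:
\begin{itemize}
\item[(a)] for a.e.\ $x$, $(L\bar u+f)(x)\cdot(z-\bar u(x))\le0$ whenever $(x,z)\in\calK$;
\item[(b)] there are uniformly bounded symmetric fields $\sigma_k\in C_c^\infty(\Omega,\R^{n\times n})$ with $\sigma_k\to\C e(\bar u)$ and $\Div\sigma_k\to L\bar u$ in $L^1(\Omega)$;
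\item[(c)] the closure of the set of points of $\Omega$ where $\bar u$ is not differentiable has positive volume.
\end{itemize}
Then, for $g(x,z)=-f(x)\cdot z$ and large $\gamma$, the functional \eqref{e:E} has no minimizer in $\calA$.
\end{lemma}

\begin{proof}
Mollifications of $\bar u$ are smooth and admissible, so $\inf_\calA E\le E^*[\bar u]$. Let $(u,\Gamma)\in\calA$ have finite energy and put $v:=u-\bar u$. By \eqref{e:strongweak} we can test the symmetrized gradient of $v$ with $\sigma_k$. The jumps of $u$ are bounded by the diameter of $\calK$, so in the limit
\[
\int_\Omega\C e(\bar u)\cdot e(v)\,dx\ge-\int_\Omega L\bar u\cdot v\,dx-C\Hn(J_u)\ge\int_\Omega f\cdot v\,dx-C\Hn(\Gamma\cap\Omega),
\]
with $C$ independent of $\gamma$. Therefore
\[
E[u,\Gamma]\ge E^*[\bar u]+Q(v,\Omega)+(\gamma-C)\Hn(\Gamma\cap\Omega).
\]
If $\gamma>C$ and $(u,\Gamma)$ is a minimizer, then $\Hn(\Gamma\cap\Omega)=0$ and $e(v)=0$. Thus $\bar u$ is $C^1$ outside the closed null set $\Gamma$, which contradicts (c).
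\end{proof}

\subsection{Dimension three}

\begin{proposition}\label{p:3d}
Let $n=3$ and $\nu:=(1,2,4)$. There are a tensor $\C$ and an even, positively $1$-homogeneous field $U$, smooth outside the origin, such that $LU=-\Lambda\nu$ with $\Lambda>0$, while $\nu\cdot U$ is convex and not differentiable at the origin.
\end{proposition}

\begin{proof}
We identify antipodal points of $S^2$ and call great circles \emph{lines}. All functions on $S^2$ are even.

\emph{Step 1: plane waves.} Define the symmetric matrix $A(\xi)$ by $A(\xi)a\cdot a=\C(a\odot\xi)\cdot(a\odot\xi)$, and set $G(\xi):=\nu\cdot A(\xi)^{-1}\nu$. Then
\begin{equation}\label{e:G}
1/G(\xi)=\min\{A(\xi)a\cdot a:\ a\cdot\nu=1\}.
\end{equation}
For smooth $h$ on $S^2$ consider the superposition of plane waves (cf.\ \cite{John})
\[
U(x):=-\frac12\int_{S^2}|x\cdot\xi|\,h(\xi)\,A(\xi)^{-1}\nu\,d\mathcal H^2(\xi).
\]
It is even, $1$-homogeneous and smooth outside the origin. If $|x|=1$ and $\ell=S^2\cap x^\perp$, then $\partial_{ij}U(x)=-\int_\ell\xi_i\xi_j\,hA^{-1}\nu\,d\mathcal H^1$. Hence, for unit vectors $\tau\perp x$,
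\[
LU(x)=-\Big(\int_\ell h\Big)\nu,\qquad \partial_{\tau\tau}(\nu\cdot U)(x)=H_{\ell,\tau}(h):=-\int_\ell Gh\,(\xi\cdot\tau)^2 .
\]
It suffices to find $\C$ and $h$ such that
\begin{equation}\label{e:goal}
\int_\ell h>0\quad\text{and}\quad H_{\ell,\tau}(h)>0\qquad\text{for all }\ell,\tau .
\end{equation}
Indeed $\nu\cdot U$ is then convex, $1$-homogeneous and not linear.

\emph{Step 2: the tensor.} For symmetric $z$ and $t\in(0,1)$ set
\[
l_1(z):=z_{11}-z_{22},\qquad l_2(z):=z_{22}-z_{33},\qquad l_3(z):=z_{11}+z_{12}+z_{13}+z_{23},
\]
\[
\C z\cdot z:=t^{-2}\big(l_1(z)^2+l_2(z)^2\big)+l_3(z)^2+t^4|z|^2 .
\]
In what follows, constants do not depend on $t$. The linear forms $a\mapsto l_i(a\odot\xi)$, $i=1,2$, have coefficient vectors $(\xi_1,-\xi_2,0)$ and $(0,\xi_2,-\xi_3)$. Their vector product is $b(\xi):=(\xi_2\xi_3,\xi_1\xi_3,\xi_1\xi_2)$. So the determinant of the three forms is
\[
l_3(b\odot\xi)=\tfrac12(\xi_1+\xi_2)(\xi_2+\xi_3)(\xi_1+\xi_3).
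\]
Its zero set $Z$ is a union of three lines $Z_i$. The table lists a nonzero common root $a(\xi)$ of the three forms on $Z_i$, the only point $q_i\in Z_i$ at which $a\cdot\nu=0$, and the vertex $p_i$ of $Z$ opposite to $Z_i$. Points are given in homogeneous coordinates.
\[
\begin{array}{c|c|c|c|c}
i&Z_i&a(\xi)&q_i&p_i\\ \hline
1&\xi_1+\xi_2=0&(\xi_3,-\xi_3,\xi_1)&(1,-1,4)&(1,1,-1)\\
2&\xi_2+\xi_3=0&(\xi_2,\xi_1,-\xi_1)&(1,2,-2)&(-1,1,1)\\
3&\xi_1+\xi_3=0&(-\xi_2,\xi_3,\xi_2)&(3,2,-3)&(1,-1,1)
\end{array}
\]
The nondegenerate conic $\Sigma:=\{P=0\}$, where $P:=b\cdot\nu=\xi_2\xi_3+2\xi_1\xi_3+4\xi_1\xi_2$, contains the points $q_i$ and the three coordinate points. Fix a union $\Sigma_0\subset\Sigma$ of three small closed arcs around the $q_i$, on which $b\ne0$. We claim that
\begin{align}
&G\ge cP^2\text{ on }S^2,\qquad G\le C\text{ on each compact subset of }S^2\setminus Z,\label{e:G1}\\
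&G\le Ct^2\text{ within distance }t^3\text{ of }\Sigma_0,\label{e:G2}\\
&1/G\le Ct^4\text{ within distance }t^3\text{ of each compact }Z_0\subset Z\setminus\{q_1,q_2,q_3\}.\label{e:G3}
\end{align}
For \eqref{e:G1}, test \eqref{e:G} with $b/P$, and use that the three forms are independent outside $Z$. For \eqref{e:G3}, test with $a(\xi_0)/(a(\xi_0)\cdot\nu)$, where $\xi_0\in Z_0$ is a nearest point. For \eqref{e:G2}, note that at $\xi_0\in\Sigma_0$ the vector $\nu$ is orthogonal to $b\neq0$. It is therefore a combination of the first two coefficient vectors, with bounded coefficients. Thus for $|\xi-\xi_0|\le t^3$ and all $a$,
\[
|a\cdot\nu|\le C|l_1(a\odot\xi)|+C|l_2(a\odot\xi)|+Ct^3|a|\le Ct\,(A(\xi)a\cdot a)^{1/2}.
\]

\emph{Step 3: special lines.} Let $\mathcal E$ consist of the six lines $q_iq_j$ and $q_ip_i$. None of them is contained in $Z$. Every line outside $\mathcal E$ crosses the lines $Z_i$ transversally in at least two distinct points other than $q_1,q_2,q_3$.

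Each of the nine lines in $\mathcal E\cup\{Z_1,Z_2,Z_3\}$ crosses $\Sigma$ transversally at one of the $q_i$. Indeed, $q_iq_j$ and $Z_i$ contain two distinct points of $\Sigma$, and $\nabla P(q_i)\cdot p_i=11,2,1$ for $i=1,2,3$. Hence these nine lines have an open neighbourhood $\mathcal O$, in the space of lines, all of whose elements meet $\Sigma_0$.

Choose a smooth $h_0$ with $|h_0|\le1$ which
\begin{itemize}
\item equals $1$ outside a thin neighbourhood of the union of the nine lines;
\item is nonpositive in a thinner neighbourhood of that union, and vanishes near $Z$;
\item does not vanish identically on any line of $\mathcal E$.
\end{itemize}
Lines outside $\mathcal O$ cross the nine lines at angles bounded from below. So, if the first neighbourhood is thin enough, $\int_\ell h_0\ge1$ for all $\ell\notin\mathcal O$. By \eqref{e:G1}, $|H_{\ell,\tau}(h_0)|\le C$ for all $\ell,\tau$. By \eqref{e:G1} and continuity, there is an open neighbourhood $\mathcal O'$ of $\mathcal E$, independent of $t$, such that for $\ell\in\mathcal O'$ and all $\tau$
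\[
H_{\ell,\tau}(h_0)\ge c\int_\ell|h_0|P^2(\xi\cdot\tau)^2\ge c .
\]
By compactness there is a compact set $Z_0\subset Z\setminus\{q_1,q_2,q_3\}$ such that each $\ell\notin\mathcal O'$ contains two points of $Z_0$ at distance at least $c$ from each other.

\emph{Step 4: the function $h$.} Let $k_1$ be smooth with $0\le k_1\le t^{-3}$, equal to $t^{-3}$ within distance $t^3/2$ of $\Sigma_0$ and to zero at distance larger than $t^3$. Define $k_2$ in the same way from $Z_0$. Then
\[
\int_\ell k_1\ge2\quad\text{for }\ell\in\mathcal O,\qquad \int_\ell k_2\,(\xi\cdot\tau)^2\ge c\quad\text{for }\ell\notin\mathcal O'\text{ and all }\tau .
\]
The restriction of $P$ to any line is a quadratic form whose norm is bounded from below. So the set $\ell\cap\{|P|\le Ct^3\}$ has length at most $Ct^{3/2}$. By \eqref{e:G2} and \eqref{e:G3}, for every line,
\[
\int_\ell Gk_1\le Ct^{1/2},\qquad \int_\ell k_2/G\le Ct .
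\]
Set $h:=h_0+4k_1-Nk_2/G$. For all $\ell$ we have $\int_\ell h\ge1-CNt$, because $8-2\pi>1$. Moreover
\[
H_{\ell,\tau}(h)\ge H_{\ell,\tau}(h_0)+N\int_\ell k_2\,(\xi\cdot\tau)^2-Ct^{1/2}.
\]
Choosing first $N$ large and then $t$ small, we obtain \eqref{e:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}(i)]
Let first $n=3$ and $\Omega=B_1$. Take $(x_j)$ dense in $B_{1/4}$ and set $V:=\sum_j2^{-j}U(\cdot-x_j)$. Then $V\in H^2_\loc$ is Lipschitz, it is smooth outside $\overline B_{1/4}$, and $LV=-\Lambda\nu$ with a new $\Lambda\ge0$. The function $\varphi:=\nu\cdot V$ is a sum of convex functions. Hence it is convex and not differentiable at any $x_j$.

Choose $z_0$ with $\nu\cdot z_0\ge\max_{\overline B_2}\varphi$. Let $\eta$ be a cut-off between $B_{1/2}$ and $B_{3/4}$, and $\zeta$ one between $B_{1/3}$ and $B_{1/2}$. For large $R$ put
\[
\bar u:=\eta V+(1-\eta)z_0,\qquad f:=-L\bar u-\zeta\Lambda\nu,
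\]
\[
\calK:=\{(x,z):\ |x|\le R,\ |z|\le R,\ \nu\cdot z\ge\varphi(x)\}.
\]
The load $f$ vanishes in $B_{1/3}$ and is smooth. The field $\bar u$ is admissible near $\overline\Omega$, and $\nu\cdot\bar u=\varphi$ where $\zeta\ne0$. This gives (a) in Lemma~\ref{l:calib}. Condition (b) follows by mollification, and (c) is clear.

For $n>3$ take $\Omega=B_1\times(0,1)^{n-3}$, and regard $\bar u$, $f$, $\varphi$ as independent of the new variables, with zero new components. Extend the quadratic form of $\C$ by adding the squares of the new entries of the strain. Then $\C e(\bar u)$ has only its upper $3\times3$ block. Multiplication by cut-offs in the new variables therefore commutes with its divergence, and (b) still holds.
\end{proof}

\subsection{The ball and the cube}

\begin{proposition}\label{p:high}
Let $k\in\{0,1\}$, $d:=10-2k$ and $n\ge d+9$, and write $x=(x',x'')\in\R^d\times\R^{n-d}$. There are a tensor $\C$, a coordinate vector $\nu$ and a field $U=U(x')\in H^2_\loc(\R^n,\R^n)$, positively $k$-homogeneous and locally $C^{1,1}$ in $\{x'\ne0\}$, such that
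\[
LU=-\Lambda\nu,\qquad 0\le\Lambda\le C|x'|^{k-2},\qquad \nu\cdot U\ge0,\qquad \Lambda\,\nu\cdot U=0 .
\]
Moreover $\nu\cdot U$ is even and nonconstant, and $e(U)\not\equiv0$.
\end{proposition}

\begin{proof}
Let $p:=6-k$ and $q:=4-k$. Write $x'=(y,z)\in\R^p\times\R^q$, $s:=|y|$, $t:=|z|$. We regard $\R^p$ and $\R^q$ as subspaces of the octonions $\mathbb O=\R^8$, with orthonormal basis $(e_i)$ and scalar product $(\cdot\,,\cdot)$. We only use that $|ab|=|a||b|$ and $(ab,c)=(a,c\bar b)=(b,\bar ac)$.

For $(w,T):\R^d\to\R\times\mathbb O$ consider the positive definite quadratic form of the gradient
\[
\mathcal W:=\Big|a\nabla_yw+\sum_j(\partial_{z_j}T)\bar e_j\Big|^2+\Big|\nabla_zw+\sum_i\bar e_i\,\partial_{y_i}T\Big|^2+\delta|\nabla T|^2,
\]
with $(a,\delta)=(3,1/3)$ if $k=1$ and $(a,\delta)=(2,1/8)$ if $k=0$. Its value on $(\omega,\Theta)\otimes(\eta,\zeta)$ is
\[
(a^2|\eta|^2+|\zeta|^2)\,\omega^2+2(a+1)\,\omega\,(\eta\zeta,\Theta)+(1+\delta)(|\eta|^2+|\zeta|^2)|\Theta|^2 .
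\]
So the two components of its Euler--Lagrange operator are
\begin{align*}
L_1&=a^2\Delta_yw+\Delta_zw+(a+1)\sum_{i,j}\partial_{y_i}\partial_{z_j}(e_ie_j,T),\\
L_2&=(1+\delta)\Delta T+(a+1)\sum_{i,j}e_ie_j\,\partial_{y_i}\partial_{z_j}w .
\end{align*}
We take
\[
w:=s^{k-4}(s^2-t^2)_+^2,\qquad T:=-\frac{a+1}{1+\delta}\,\psi(s,t)\,yz .
\]
Then $L_2=0$ is equivalent to
\begin{equation}\label{e:psi}
\psi_{ss}+\frac{p+1}s\psi_s+\psi_{tt}+\frac{q+1}t\psi_t=\frac{w_{st}}{st},
\end{equation}
and
\[
L_1=a^2\Delta_yw+\Delta_zw-(8+4k)\,\mathcal D\psi,\qquad \mathcal D:=(s\partial_s+p)(t\partial_t+q).
\]
The following table defines $\psi$ and records the derivatives that are needed.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
&k=1&k=0\\ \hline
\psi\text{ on }s>t&\frac1{210}(35s^{-1}+98t^2s^{-3}-69t^4s^{-5})&\frac1{48}(-6s^{-2}+28t^2s^{-4}-17t^4s^{-6})\\
\psi\text{ on }s<t&\frac1{210}(56t^{-1}+8s^2t^{-3})&\frac1{48}(4t^{-2}+s^2t^{-4})\\
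w_{st}/(st)\text{ on }s>t&4s^{-3}-12t^2s^{-5}&8s^{-4}-16t^2s^{-6}\\
\Delta_yw\text{ on }s>t&4s^{-1}+4t^2s^{-3}&8t^2s^{-4}\\
\Delta_zw\text{ on }s>t&-12s^{-1}+20t^2s^{-3}&-16s^{-2}+24t^2s^{-4}\\
\mathcal D\psi\text{ on }s>t&2s^{-1}+\frac{14}3t^2s^{-3}&-2s^{-2}+7t^2s^{-4}\\
\mathcal D\psi\text{ on }s<t&\frac83t^{-1}&t^{-2}
\end{array}
\]
At $s=t=1$ both expressions for $\psi$ give $(\psi,\psi_t)=(64,-80)/210$ if $k=1$, and $(5,-12)/48$ if $k=0$. By homogeneity $\psi$ is $C^1$ across $\{s=t\}$. Substitution shows that \eqref{e:psi} holds on both sides. It also shows that $L_1=0$ on $\{s>t\}$, while on $\{s<t\}$, where $w=0$, we have $L_1=-32/t$ if $k=1$ and $L_1=-8/t^2$ if $k=0$. Finally $(w,T)\in H^2_\loc$, since $|x'|^{k-2}\in L^2_\loc(\R^d)$.

We now view $(w,T)$ as an antiplane displacement. Set $U:=(0,w,T,0)\in\R^d\times\R\times\R^8\times\R^{n-d-9}$ and $\nu:=e_{d+1}$. For a symmetric matrix $X$, let $X^\flat$ be the block with rows $d+1,\dots,d+9$ and columns $1,\dots,d$. Define $\C X\cdot X$ as $\mathcal W(2X^\flat)$ plus the squares of the entries outside $X^\flat$ and its transpose. Then \eqref{e:C} holds, and $LU=(0,L_1,L_2,0)$.
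\end{proof}

For the last two proofs let $\Omega=B_1\subset\R^n$. Fix a compact nowhere dense set $S\subset B_{1/4}$ of positive volume. Fix also disjoint balls $B_{r_j}(x_j)\subset B_{1/2}\setminus S$ whose centres accumulate at every point of $S$; a Whitney decomposition provides them. Let $\eta\in C_c^\infty(B_1,[0,1])$ be equal to $1$ near the origin. With $U$ from Proposition~\ref{p:high} and numbers $\eps_j>0$ to be chosen, put
\[
W:=\sum_j\eps_j\,(\eta U)\Big(\frac{\cdot-x_j}{r_j}\Big).
\]
With a new $\Lambda$ we then have
\begin{equation}\label{e:W}
LW=-\Lambda\nu+R,\qquad \Lambda\ge0,\qquad \nu\cdot W\ge0,\qquad \Lambda\,\nu\cdot W=0,
\end{equation}
where $\Lambda$ and $R$ vanish outside the balls, and $|R|\le C\eps_jr_j^{-1-k}|x'-x_j'|^{k-1}$ in $B_{r_j}(x_j)$.

\begin{proof}[Proof of Theorem~\ref{t:counter}(ii)]
Take $k=1$ and $\eps_j=cr_j^2$, with $c$ so small that $|W|\le1/2$. Then $W\in H^2$ is Lipschitz, and $R$, $\Lambda|W|$ and $|W||\nabla^2W|$ are bounded. Let $W^\perp:=W-(\nu\cdot W)\nu$ and
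\[
\bar u:=W-\sqrt{1-|W^\perp|^2}\,\nu .
\]
The square root belongs to $W^{2,\infty}$. We have $|\bar u|\le1$, with equality where $\nu\cdot W=0$, in particular where $\Lambda>0$. Since $|\bar u+\nu|\le C|W|$, the load $f:=\Lambda\bar u-L\bar u$ is bounded. Condition (a) of Lemma~\ref{l:calib} holds because $\Lambda\bar u\cdot(z-\bar u)\le0$ for $|z|\le1$. Condition (b) holds because $e(\bar u)$ has compact support. Condition (c) holds because $\nu\cdot\bar u$ is not differentiable at any $x_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}(iii)]
Take $k=0$, $\gamma=1$ and $\bar u:=W-\nu$. Let $\eps\in(0,1)$ be small, to be fixed below. Choose the $\eps_j$ so small that $|W|\le1$, $W\in H^2$, $Q(\bar u,\Omega)<|S|$ and, by Hardy's inequality in the variables $x'$,
\begin{equation}\label{e:hardy}
\int|R|^2|\phi|^2dx\le\eps^2\int|\nabla\phi|^2dx\qquad\text{for all }\phi\in H^1_0(\Omega,\R^n).
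\end{equation}
Then $\bar u$ takes values in $[-1,1]^n$. Set $g(x,z):=0$ if $z=\bar u(x)$, and $g(x,z):=1$ otherwise.

Suppose that $(u,\Gamma)$ is a minimizer in $\calA^*$, and let $v:=u-\bar u$. We show that $v$ is negligible near some $x_j$, by an argument modelled on the nondegeneracy estimate of \cite{AC}. For a ball $B_r(y)\Subset\Omega\setminus\Gamma$ put
\[
A_r:=\{v\ne0\}\cap B_r(y),\qquad \Phi(y,r):=r^{-n-2}\int_{B_r(y)}|v|^2dx+\eps r^{-n}|A_r| .
\]
Let $\zeta$ be a cut-off between $B_{r/2}(y)$ and $B_r(y)$, and compare $u$ with the admissible field $u-\zeta^2v$. By \eqref{e:W} and the constraint, $\Lambda\,\nu\cdot v\ge0$. Using \eqref{e:hardy} we get
\[
\langle v,\zeta^2v\rangle-\tfrac12\langle\zeta^2v,\zeta^2v\rangle+|A_{r/2}|\le-\langle\bar u,\zeta^2v\rangle\le\int|R||\zeta v|\,dx\le\eps\|\nabla(\zeta v)\|_{L^2}|A_r|^{1/2}.
\]
The first two terms add up to at least $c\|\nabla(\zeta v)\|_{L^2}^2-Cr^{-2}\int_{B_r(y)}|v|^2$. Therefore
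\begin{equation}\label{e:dead}
\|\nabla(\zeta v)\|_{L^2}^2+|A_{r/2}|\le Cr^n\Phi(y,r),
\end{equation}
with $C$ independent of $\eps$. By Sobolev's inequality, $\int_{B_{r/2}(y)}|v|^2\le C|A_{r/2}|^{2/n}\|\nabla(\zeta v)\|_{L^2}^2$. Hence
\[
\Phi(y,r/2)\le C\big(\Phi(y,r)^{2/n}+\eps\big)\Phi(y,r).
\]
Fix $\eps$ with $C\eps\le1/2$. If $\Phi(y,r)$ is small enough, then $\Phi(y,2^{-i}r)$ is nonincreasing in $i$. In that case \eqref{e:dead} gives
\begin{equation}\label{e:small}
Q(v,B_\rho(y))\le C\rho^n\qquad\text{for }\rho\le r/2 .
\end{equation}

Now $|\{v\ne0\}|\le E[u,\Gamma]\le E[\bar u,\emptyset]<|S|$, and $|\Gamma|=0$. So there is a density point $x_*\in S\setminus\Gamma$ of $\{v=0\}$ at which $v$ is differentiable in the $L^2$ sense, with zero value and zero gradient. Then $\Phi(x_*,r)\to0$ as $r\to0$. Since $\Phi(y,r/2)\le2^{n+2}\Phi(x_*,r)$ for $y\in B_{r/2}(x_*)$, estimate \eqref{e:small} holds at some centre $y=x_j$ for all small $\rho$.

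Replacing $u$ by zero in $B_\rho(x_j)$ and adding $\partial B_\rho(x_j)$ to the crack shows that $Q(u,B_\rho(x_j))\le C\rho^{n-1}$. With \eqref{e:small} this gives $Q(\bar u,B_\rho(x_j))\le C\rho^{n-1}$. But $U$ is $0$-homogeneous, so $Q(\bar u,B_\rho(x_j))=c_j\rho^{n-2}$ for small $\rho$, with $c_j>0$. This is a contradiction.
\end{proof}

\end{document}
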